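# Sharp area bounds for non-positively curved maps without large flat submaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olshanskii and Sapir proved that a $(p,q)$-map with perimeter $n$ and no flat submap of radius greater than $r$ has area at most $C(r+p)n$, where $C=22.5,\ 21,\ 30$ for $(p,q)=(4,4),\ (3,6),\ (6,3)$. We show that the optimal coefficient of $rn$ for $(4,4)$-maps is $\sqrt3$. In the other two cases we lower the coefficient to $4$ and $1$, and show that these values are within $4\%$ of optimal. The upper bounds follow from a stronger inequality that counts flat submaps in an arbitrary $(p,q)$-map.

## 1. Introduction

We use the definitions of [OS]. A *map* is a finite, connected, simply connected plane 2-complex. Its *area* is its number of faces, and its *perimeter* is the length of its boundary path. Vertices and edges on that path are *exterior*, as are faces with an exterior edge. All other cells are *interior*.

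Let $(p,q)\in\{(4,4),(3,6),(6,3)\}$. In a *$(p,q)$-map*, interior faces have degree at least $p$ and interior vertices have degree at least $q$. A submap is *simple* if it is bounded by a simple closed curve. It is *flat* if its faces have degree $p$ and its interior vertices have degree $q$. Its *radius* is the largest distance from one of its vertices to its boundary.

Let $C_{p,q}(r)$ be the supremum of area divided by perimeter over all $(p,q)$-maps with no simple flat submap of radius greater than $r$.

### Previous results

Ivanov and Schupp [IS] proved a linear isoperimetric inequality for such maps, with a constant exponential in $r$. Olshanskii and Sapir [OS, Theorem 2.1] proved $C_{p,q}(r)\le\frac32(p-1)(q+1)(r+p)$, that is,
$$C_{4,4}(r)\le 22.5\,(r+4),\qquad C_{3,6}(r)\le 21\,(r+3),\qquad C_{6,3}(r)\le 30\,(r+6).$$
I know of no later improvement of these bounds.

Sharp constants are known under uniformly negative curvature. Häggström, Jonasson and Lyons [HJL] and Higuchi and Shirai [HS] computed them for regular hyperbolic tessellations. Oh [Oh] extended the bounds to plane graphs with degrees bounded below. For example, if all faces have degree at least 4 and all vertices have degree at least 5, then area is at most $\sqrt3/2$ times perimeter. These theorems give no linear bound once flat regions are allowed.

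### New results

**Theorem 1.** *Put $\mu=(1+3\sqrt5)/2=3.854\ldots$. For every integer $r\ge0$,*
$$\begin{aligned}
\sqrt3\,(r+1)&\le C_{4,4}(r)\le \sqrt3\,(r+2)+1,\\
\mu r&\le C_{3,6}(r)\le 4r+10,\\
\tfrac{\mu}{2}\lfloor r/2\rfloor&\le C_{6,3}(r)\le r+9 .
\end{aligned}$$

Thus $C_{4,4}(r)$ is determined up to an additive error smaller than 3. In the other two cases the upper and lower slopes differ by the factor $4/\mu<1.04$. We do not determine the exact slopes in those cases.

The upper bounds come from an inequality with no hypothesis on flat submaps. Call a vertex *$r$-deep* if it lies in a simple flat submap at distance greater than $r$ from the boundary of that submap.

**Theorem 2.** *If a $(p,q)$-map $M$ has perimeter $n$ and exactly $Z$ vertices that are $r$-deep, then*
$$\operatorname{Area}(M)\le \frac qp\,Z+c_{p,q}(r)\,n,$$
*where $c_{4,4}(r)=\sqrt3(r+2)+1$, $c_{3,6}(r)=4r+10$ and $c_{6,3}(r)=r+9$.*

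For maps made of squares we obtain an exact result at every scale. An $m\times m$ *grid* is a square divided into $m^2$ unit squares.

**Theorem 3.** *Let $M$ be a $(4,4)$-map of perimeter $n$ in which every face has degree 4. For every integer $s\ge1$, the number of $(s+1)\times(s+1)$ grids in $M$ is at least*
$$\operatorname{Area}(M)-\frac{\sqrt3}{2}\,s\,n .$$
*For every $s$ the constant $\sqrt3/2$ is optimal, even among maps containing no such grid.*

### Method

Let $D$ be the sum of the truncated depths of the non-flat interior vertices. If $D$ is small, these vertices cannot obstruct many flat submaps. If $D$ is large, removing a collar shortens the boundary considerably, and induction applies. A positive combination of the two estimates eliminates $D$.

Cutting from non-flat vertices to the boundary is an idea of [OS]. Layer-by-layer arguments appear in [OS], [HJL] and [Oh]. Lemmas 6 and 9 are discrete versions of the classical method of inner parallel sets. The new point is to choose the depth, the collar and the cuts so that the two estimates match.

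## 2. Preliminaries

For a finite plane 2-complex $W$, let $A(W)$ be its number of faces. Let $L(W)$ be its number of *free* edges, meaning edges with a face on exactly one side. A vertex is *interior* if $W$ contains a plane neighbourhood of it. A *hole* is a bounded component of the complement of $W$. The Euler characteristic $\chi(W)$ is at least minus the number of holes.

A *disc* is a map homeomorphic to a closed disc. If $W$ has no holes, its faces are partitioned among its maximal discs. Their perimeters sum to $L(W)$, and their interior vertices are exactly those of $W$.

In Sections 2–5, $(p,q)$ is $(4,4)$ or $(3,6)$, and every face is a regular unit $p$-gon. An interior vertex is *regular* if it has degree $q$, and *singular* otherwise. Write $k(W)$ for the number of singular vertices, and put
$$\beta(W)=k(W)+\#\{\text{holes of }W\}.$$
A *$p$-disc* is a disc made of $p$-gons whose interior vertices have degree at least $q$. A *$p$-system* is a finite disjoint union of $p$-discs. When the complex is clear we write $A,L,k,\beta$.

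**Gauss–Bonnet.** Suppose a $p$-disc has $n_i$ boundary vertices lying on exactly $i$ faces. Euler's formula gives
$$\sum_i\Big(\frac q2-i\Big)n_i=q+\sum_{v\text{ interior}}(\deg v-q)\ \ge\ q+k. \tag{1}$$

**Immersions.** An *immersion* $Y\to X$ is a cellular map that sends each face isometrically to a face and is locally injective on the topological interior of $Y$. It sends the star of an interior vertex onto the star of an interior vertex of the same degree.

Every vertex link in a $p$-disc is an arc or a circle of length at least $2\pi$. Hence a $p$-disc is CAT(0), and its local geodesics are geodesics [BH, II.5.4, II.5.6, II.1.4]. Applying this to segments in the interior of a convex polygon gives:

**(E)** *An immersion of a convex polygon of the square or triangular lattice into a $p$-disc is an isometric embedding.*

In particular, closed faces of a $p$-disc are embedded.

**Depth.** Define the *depth* $h(v)=h_X(v)$ of a vertex in a $p$-system $X$ as follows.

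* If $p=4$, it is the graph distance to the boundary.
* If $p=3$, the vertices of depth 0 are the boundary vertices. A vertex has depth at most $j+1$ if it has depth at most $j$, or if it lies on a triangle whose other two vertices both have depth at most $j$. Vertices never reached by this rule have infinite depth.

For an immersion $\pi:Y\to X$ of $p$-systems,
$$h_Y(y)\le h_X(\pi y). \tag{2}$$
This follows by induction on the right side, because every edge or triangle at $\pi y$ lifts to $y$ when $y$ is interior.

## 3. Removing a collar

Put $\alpha=q/p$, so that $\alpha=1$ for squares and $\alpha=2$ for triangles. A *subsystem* of $X$ is the abstract disjoint union of subdiscs of $X$, no two of which share a face.

**Lemma 4.** *Every nonempty $p$-system $X$ has a subsystem $X'$ with fewer faces such that*
$$L(X')\le L-\frac2\alpha k,\qquad A-A(X')\le \alpha L-k,$$
*and every vertex of depth at least 2 in $X$ is interior in $X'$.*

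*Proof.* It suffices to treat one disc.

*Squares.* If $X$ has at most two faces, it has no interior vertex, and we take $X'$ empty.

Otherwise remove every square that has a free edge. The union of the remaining squares has no holes. Let $X'$ consist of its maximal discs. Every vertex of a removed square has depth at most 1, which proves the last assertion.

Let $w$ count the squares whose free edges are exactly two opposite sides. In every other removed square, the free edges form one arc. So the number of removed squares is
$$B=L-n_1-w .$$

Let $J$ count the edges shared by two removed squares. Each vertex counted by $n_2$ lies on exactly one such edge. If an edge arises in this way from both of its ends, then both adjacent squares have two opposite free sides. They cannot both have three free sides, since $X$ has more than two faces. Hence at most $2w$ edges arise twice, and $J\ge n_2-2w$.

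Counting sides of removed squares gives
$$L(X')=4B-L-2J\le 3L-4n_1-2n_2=L-2\Big(n_1-\sum_{i\ge3}n_i\Big).$$
By (1), the bracket is at least $k$. Thus $L(X')\le L-2k$ and $B\le L-k$.

*Triangles.* Cut $X$ along all interior edges with both ends on the boundary. If there are $c$ such edges, we obtain $c+1$ discs of total perimeter $L+2c$. Consider one piece, with perimeter $\ell$ and $k_0$ singular vertices. We remove triangles so that
$$\text{remaining perimeter}\le \ell-k_0-2,\qquad \text{removed area}\le 2\ell-k_0-4. \tag{3}$$
If the piece is a single triangle, remove it.

Otherwise, the triangle on each boundary edge has an interior third vertex. Remove these $\ell$ triangles. Also remove the middle triangle at each boundary vertex lying on exactly three triangles. With $n_i$ computed in the piece, we have $n_1=0$, and we have removed $\ell+n_3$ triangles.

There are $n_2+2n_3$ distinct interior edges at the boundary vertices lying on two or three triangles. Each separates two removed triangles. The union of the remaining triangles has no holes, and its number of free edges is at most
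$$3(\ell+n_3)-\ell-2(n_2+2n_3)=\ell-\Big(n_2-\sum_{i\ge4}n_i\Big).$$
By (1), the bracket is at least $k_0+6$. Also $\ell+n_3\le2\ell-n_2$. This proves (3).

Let $X'$ consist of the maximal remaining discs in all the pieces. Summing (3) gives both required inequalities. Every vertex of a removed triangle is on $\partial X$ or lies on a triangle with two vertices on $\partial X$. It therefore has depth at most 1. ∎

For an integer $t\ge1$, put
$$m_v=\min\{h(v),t\},\qquad D=\sum_v m_v .$$
Here and below, such sums run over singular vertices.

**Lemma 5.** *Every nonempty $p$-system $X$ has a subsystem $X_t$ with fewer faces such that*
$$L(X_t)\le L-\frac2\alpha D,\qquad A-A(X_t)\le \alpha tL-\sum_v(2tm_v-m_v^2).$$

*Proof.* Put $X_0=X$ and $X_{j+1}=X_j'$, with $\emptyset'=\emptyset$.

Boundary vertices of $X'$ have depth at most 1 in $X$. The definition of depth then gives $h_{X'}\ge h_X-1$. So a vertex of depth greater than $j$ is interior in $X_j$. For $j<t$ we obtain
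$$k(X_j)\ge k_j:=\#\{v:m_v>j\}.$$
Lemma 4 now gives $L(X_j)\le L-\frac2\alpha\sum_{i<j}k_i$ and
$$A-A(X_t)\le\sum_{j<t}\big(\alpha L(X_j)-k_j\big)\le\alpha tL-\sum_{j<t}(2t-2j-1)k_j .$$
Finally, $\sum_{j<t}k_j=D$ and $\sum_{j<m}(2t-2j-1)=2tm-m^2$. ∎

## 4. Squares

Fix $s\ge1$. Let $G(X)$ be the number of subcomplexes of $X$ isomorphic to the $(s+1)\times(s+1)$ grid. Define $m_v$ and $D$ using $t=s$.

**Lemma 6.** *Every 4-system satisfies $A-G\le \frac12 sL+s^2k$.*

*Proof.* Let $W$ be any finite plane complex whose faces are embedded quadrilaterals. Form a plane complex $W^*\subset W$ with a vertex in each face of $W$, an edge across each edge shared by two faces, and a quadrilateral around each regular vertex. Its faces are embedded, and all its interior vertices have degree 4.

Consider a bounded complementary region of the 1-skeleton of $W^*$. It contains a vertex $v$ of $W$. If $v$ is interior, the region is the dual polygon around $v$, which is a face of $W^*$ unless $v$ is singular. If $v$ is not interior, the region contains a hole of $W$. Therefore
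$$\beta(W^*)\le\beta(W),\qquad \chi(W^*)\ge-\beta(W).$$

The complex $W^*$ has $A(W)$ vertices and $E^*=2A(W)-L(W)/2$ edges. Euler's formula and the inequality $4A(W^*)+L(W^*)\le2E^*$ give
$$A(W^*)=A(W)-\tfrac12L(W)+\chi(W^*),\qquad L(W^*)\le L(W)-4\chi(W^*).$$

Start with $W_0=X$ and put $W_{j+1}=W_j^*$. Then $\beta(W_j)\le k$ and $L(W_j)\le L+4kj$. Hence
$$A-A(W_s)\le\sum_{j<s}\big(\tfrac12L+2kj+k\big)=\tfrac12sL+s^2k .$$

An immersed $m\times m$ grid in $W^*$ gives an immersed $(m+1)\times(m+1)$ grid in $W$. Indeed, its vertices give faces of $W$, its edges prescribe their gluings, and its squares give regular vertices around which four of these faces fit together. The central cells of the two grids are dual.

Thus distinct faces of $W_s$ give immersed $(s+1)\times(s+1)$ grids in $X$ with distinct central cells. By (E) they are embedded, so $G\ge A(W_s)$. ∎

**Lemma 7.** *Every 4-system satisfies $A-G\le\frac12sL+sD$.*

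*Proof.* Induct on $k$. If every singular vertex has depth at least $s$, this is Lemma 6.

Otherwise choose a singular vertex $v$ of least depth, and cut $X$ along a shortest path from $v$ to the boundary. We obtain a 4-system $Y$ with the same faces and with $L(Y)=L+2h(v)$. Its singular vertices are those of $X$ other than $v$.

The natural map $Y\to X$ is an immersion. By (E) and (2), we have $G(Y)\le G(X)$ and $D(Y)\le D-h(v)$. The inequality for $Y$ now implies the inequality for $X$. ∎

**Proof of the inequality in Theorem 3.** Put $\lambda=\sqrt3/2$. Passing to maximal discs, it suffices to prove $A-G\le\lambda sL$ for 4-systems. We induct on $A$, the empty system being trivial.

Take $X_s$ from Lemma 5. We have $G(X_s)\le G(X)$ and $2sm_v-m_v^2\ge sm_v$. The induction hypothesis gives
$$A-G\le A-A(X_s)+\lambda sL(X_s)\le(1+\lambda)sL-(1+2\lambda)sD .$$
Add $1+2\lambda$ times the inequality of Lemma 7. The terms in $D$ cancel, leaving
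$$(2+2\lambda)(A-G)\le\big(\tfrac32+2\lambda\big)sL=(2+2\lambda)\lambda sL. \qquad∎$$

Optimality is proved in Section 7.

## 5. Triangles

Fix an integer $\rho\ge1$. Let $H_j$ be the regular hexagon of side $j$ in the triangular lattice. Call a vertex of a 3-system *central* if it is the centre of a subcomplex isomorphic to $H_\rho$. Let $N(X)$ count the triangles with three central vertices. Define $m_v$ and $D$ using $t=2\rho$.

**Theorem 8.** *Every 3-system satisfies $A-N\le(4\rho+1)L$.*

We need three lemmas.

**Lemma 9.** *Every 3-system satisfies $A-N\le2\rho L+6\rho^2k$.*

*Proof.* Let $W$ be a union of closed triangles of $X$. Let $S$ be the set of regular vertices of $W$, and let $Y$ consist of all cells whose vertices lie in $S$. Let $W^\circ$ be the union of the triangles of $Y$. Write $\beta=\beta(W)$.

The complement of $Y$ is the union of the complement of $W$ and the open stars of vertices outside $S$. So each hole of $Y$ contains a hole or a singular vertex of $W$. Passing from $Y$ to $W^\circ$ creates no holes, and $W^\circ$ has no singular vertices. Therefore
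$$\chi(Y)\ge-\beta,\qquad \beta(W^\circ)\le\beta .$$

Let $a_i$ count the triangles of $W$ with exactly $i$ vertices in $S$, and let $e$ be the number of edges of $Y$. Then
$$a_1+2a_2+3a_3=6|S|,\qquad a_2+3a_3=2e,\qquad \chi(Y)=|S|-e+a_3 .$$
It follows that
$$a_1=a_2+6\chi(Y),\qquad a_3=2|S|-a_2-2\chi(Y).$$

Each non-interior vertex of $W$ lies on at least two free edges. So $W$ has $V\le|S|+k(W)+L(W)$ vertices, and Euler's formula gives
$$A(W)=2V-L(W)-2\chi(W)\le2|S|+L(W)+2\beta .$$
Combining these relations,
$$2a_2+6\chi(Y)=a_1+a_2\le A(W)-a_3\le L(W)+2\beta+a_2+2\chi(Y).$$
Thus $a_2\le L(W)+2\beta-4\chi(Y)$. Since $L(W^\circ)\le a_2$ and $A(W^\circ)=a_3$, we obtain
$$L(W^\circ)\le L(W)+6\beta,\qquad A(W)-A(W^\circ)\le2L(W)+6\beta .$$

Start with $W_0=X$ and put $W_{j+1}=W_j^\circ$. Then $L(W_j)\le L+6kj$, so
$$A-A(W_\rho)\le\sum_{j<\rho}(2L+12kj+6k)=2\rho L+6\rho^2k .$$

If $x$ is a vertex of $W_\rho$, every vertex of $X$ within distance $\rho-1$ of $x$ is regular. The star of $x$ gives an immersion of $H_1$. For $j<\rho$, an immersion of $H_j$ centred at $x$ extends to $H_{j+1}$ by completing the stars of its boundary vertices. By (E), $x$ is central. Hence $N\ge A(W_\rho)$. ∎

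**Lemma 10.** *Suppose the least depth $h$ of a singular vertex of a 3-system is finite. Then there are integers $a\ge b\ge0$ with*
$$1\le a+b\le h,\qquad 2a+b\le\frac{3h+1}{2}, \tag{4}$$
*and an embedded lattice parallelogram $\Pi$ with sides $a$ and $b$, such that one acute corner is singular, the other is on the boundary, and all other vertices of $\Pi$ are regular. If $b=0$, then $\Pi$ is a straight path and the two corners are its ends.*

*Proof.* Consider edge paths from a singular vertex to a boundary vertex whose inner vertices are all regular. Such a path can be copied into the triangular lattice with the same angles. This gives each edge one of six directions, up to a common rotation. Let $\ell$ be the length of the path and $\nu$ the largest number of edges having the same direction. Call the path *admissible* if
$$\ell\le h,\qquad \ell+\nu\le(3h+1)/2 .$$

An admissible path exists. Start at a singular vertex of depth $h$. At each interior vertex reached, there are two neighbours of smaller depth. Move to one of them, and after the first step choose one that does not continue straight ahead. We reach the boundary within $h$ steps, and the inner vertices are regular by the choice of $h$. No two consecutive directions agree, so $\nu\le(h+1)/2$.

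Take a shortest admissible path and consider two consecutive edges. Each modification below takes place in the star of a regular vertex and preserves the directions of all other edges.

* If their directions differ by $180^\circ$, delete both edges.
* If they differ by $120^\circ$, the edges are two sides of a triangle. Replace them by the third side.

In either case $\ell$ decreases and $\nu$ increases by at most 1, contradicting minimality. So consecutive directions agree or differ by $60^\circ$.

In the latter case, the two edges are sides of a rhombus. Replacing them by its other two sides swaps their directions. The new vertex is regular: if it were on the boundary or singular, a proper initial or terminal subpath would be admissible. So the swap produces another shortest admissible path.

By repeated swaps, any two of the directions can be made consecutive. Hence at most two directions occur, and they are adjacent. Let their multiplicities be $a\ge b$. Admissibility gives (4).

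Sort the path so that one direction comes first, and then reverse the order of the two blocks by $ab$ swaps. The rhombi used form an immersed parallelogram whose vertices, apart from its acute corners, are regular. It is embedded by (E). If $b=0$, the path is a local geodesic and is also embedded. ∎

Put $f(m)=4\rho m-\frac12(m^2-1)$. This function is increasing on $[0,2\rho]$, and $f(2\rho)>6\rho^2$.

**Lemma 11.** *Every 3-system satisfies $A-N\le2\rho L+\sum_vf(m_v)$.*

*Proof.* Induct on $k$. If all singular vertices have depth at least $2\rho$, apply Lemma 9. Otherwise take $h\le2\rho-1$, $a$, $b$ and $\Pi$ from Lemma 10. Let $u$ be the singular corner of $\Pi$, so that $m_u\ge h$.

Cut $X$ along one of the two boundary paths of $\Pi$ joining its acute corners. If $b>0$, one bank of the cut is adjacent to $\Pi$. Glue a second copy of $\Pi$ to the other bank, along the corresponding path. The inner vertices of that bank become regular again.

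The result is a 3-system $Y$ with a natural immersion into $X$. Its singular vertices are those of $X$ other than $u$, and
$$A(Y)=A+2ab,\qquad L(Y)=L+2(a+b).$$

Every vertex of the added copy is within distance $b\le h/2<\rho$ of $\partial Y$, so none is central. The other triangles of $Y$ map bijectively to those of $X$. By (E), central vertices map to central vertices. Hence $N(Y)\le N(X)$.

The induction hypothesis and (2) give
$$A-N\le2\rho L+\big[4\rho(a+b)-2ab\big]+\sum_{v\ne u}f(m_v).$$
It remains to show that the bracket is at most $f(h)$.

Put $i=h-a-b\ge0$ and $d=a-b\ge0$. Then $h\ge d+i$, and (4) gives $3i\ge d-1$. The required inequality is equivalent to $i(8\rho-2h+i)\ge d^2-1$. Since $2\rho\ge h+1$,
$$i(8\rho-2h+i)\ge i(2h+4+i)\ge i(2d+3i+4)\ge3i(d+1)\ge d^2-1. \qquad∎$$

**Proof of Theorem 8.** Induct on $A$, and take $X_{2\rho}$ from Lemma 5. Since $N(X_{2\rho})\le N(X)$, the induction hypothesis gives
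$$A-N\le4\rho L-\sum_v(4\rho m_v-m_v^2)+(4\rho+1)(L-D).$$
Lemma 11 gives
$$2(A-N)\le4\rho L+\sum_v(8\rho m_v-m_v^2+1).$$
Adding, we obtain $3(A-N)\le(12\rho+1)L+k-D$. As $D\ge k$, the theorem follows. ∎

## 6. General maps: proof of Theorem 2

The maximal discs of a $(p,q)$-map are $(p,q)$-maps of total perimeter at most $n$. So we may assume that $M$ is a disc. It has at most $n$ exterior faces. Note that every $r$-deep vertex is interior and has degree $q$.

### The case (4,4)

Put a vertex in each face and join it to all corners of that face. Delete the $n$ resulting triangles that rest on exterior edges, together with those edges. Then erase the interior edges of $M$, merging the other triangles in pairs.

We obtain a map $Q$ with $L(Q)\le2n$ and one quadrilateral for each interior edge of $M$. Its interior vertices correspond to the interior vertices and interior faces of $M$, with the same degrees. So its maximal discs form a 4-system. Counting incidences with interior edges shows that $M$ has at most $A(Q)/2$ interior faces.

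Take $s=2r+4$, and consider an $(s+1)\times(s+1)$ grid in $Q$. It is determined by its central square, which corresponds to an edge of $M$. We claim that both ends of this edge are $r$-deep.

Use grid coordinates with one end at the origin. The grid contains $[-r-2,r+2]^2$. Points with even coordinate sum are vertices of $M$, and the others are face centres. Each face centre in $[-r-1,r+1]^2$ belongs to a face of degree 4.

The even points, joined by diagonals, form a square lattice. The faces just described are exactly its squares having a vertex within distance $r$ of the origin. Their union is a simple flat submap whose boundary is at distance $r+1$ from the origin. This proves the claim.

At most $2Z$ edges have two $r$-deep ends, so $G(Q)\le2Z$. The inequality proved in Section 4 gives
$$\operatorname{Area}(M)\le n+\tfrac12A(Q)\le n+Z+\sqrt3(r+2)n .$$

### The case (3,6)

Delete each exterior face of degree at most 2, together with one of its exterior edges. This removes at most $n$ faces, does not increase $L$, and does not affect interior vertices. Triangulate the remaining faces by diagonals and pass to maximal discs. We obtain a 3-system $X$ with
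$$L(X)\le n,\qquad \operatorname{Area}(M)\le n+A(X).$$

Every interior vertex had degree at least 6 before the diagonals were added. So a regular vertex meets no diagonal, and we have:

**(F)** *For every copy of $H_\rho$ in $X$, the concentric $H_{\rho-1}$ meets no diagonal. In particular, its triangles were faces before triangulation.*

Take $\rho=r+2$. By (F), every central vertex is $r$-deep in $M$. Hence $3N(X)\le6Z$, and Theorem 8 gives
$$\operatorname{Area}(M)\le2Z+(4r+10)n .$$

### The case (6,3)

Form the weak dual of $M$. Its vertices, edges and faces correspond to the faces, interior edges and interior vertices of $M$.

An exterior vertex of $M$ of degree $d$ gives a path of length $d-2$ in the dual, running through the faces at that vertex. These paths make up the boundary path of the dual. Whenever $d\ge4$, close the corresponding path by a new edge on the outside, creating a face of degree $d-1$.

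The resulting map has perimeter at most $n$, and all its faces have degree at least 3. Its interior vertices are the interior faces of $M$, with the same degrees. Triangulate it by diagonals and pass to maximal discs. This gives a 3-system $X$ that satisfies (F) and has $L(X)\le n$. Counting corners shows that $X$ has at most $A(X)/2$ interior vertices. Hence
$$\operatorname{Area}(M)\le n+\tfrac12A(X).$$

Take $\rho=\lceil r/2\rceil+3$, and let $x$ be central. By (F), the cells of the hexagon $H_{\rho-1}$ around $x$ are cells of the weak dual. None of its triangles is a newly closed face, since each such face has an exterior vertex.

The faces of $M$ dual to the vertices of $H_{\rho-2}$ therefore form a simple flat submap. It consists of one hexagon and $\rho-2$ surrounding rings of hexagons. The vertices of its middle hexagon are at distance $2(\rho-2)-1>r$ from its boundary.

So every triangle at $x$ is dual to an $r$-deep vertex, and $N(X)\le Z$. Theorem 8 gives
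$$\operatorname{Area}(M)\le\tfrac12Z+\big(2\rho+\tfrac32\big)n\le\tfrac12Z+(r+9)n .$$

This proves Theorem 2. Taking $Z=0$ gives the upper bounds in Theorem 1. ∎

## 7. Lower bounds

We start from discs in regular hyperbolic tessellations, grown by adding complete rings of faces as in [HJL].

### Optimality in Theorem 3

Let $P$ be a 4-disc whose interior vertices have degree 5 and whose boundary vertices lie on one or two squares. Let $F$ be its area, $b$ its perimeter, and $c$ the number of boundary vertices lying on one square. By (1) it has $c-4$ interior vertices. Euler's formula then gives $F=c+b/2-5$.

Add a ring containing one square on each boundary edge and $3-i$ further squares at each boundary vertex lying on $i$ squares. The result is a disc of the same kind, and
$$(b,c)\longmapsto(3b+2c,\ b+c).$$
Starting with one square and iterating gives $c/b\to(\sqrt3-1)/2$. Hence $F/b\to\sqrt3/2$.

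Let $Q$ be obtained by dividing every square of $P$ into an $s\times s$ grid. Then
$$A(Q)/L(Q)=sF/b\longrightarrow s\sqrt3/2 .$$

Every point of a square of $P$ is within $s/2$, in both coordinates, of one of its corners. Applying this to the centre of an $(s+1)\times(s+1)$ grid in $Q$ would put a vertex of $P$ in the interior of that grid. This is impossible, because vertices of $P$ are exterior or have degree 5. So $Q$ contains no such grid, and Theorem 3 is proved. ∎

### The lower bound for $C_{4,4}$

Take the same $Q$ with $s=2(r+1)$. Colour its vertices alternately black and white, with the vertices of $P$ black.

Define a map $M$ on the white vertices. Draw the white diagonal of every small square. For each black boundary vertex, also join its two boundary neighbours by an edge outside $Q$.

The faces of $M$ correspond to the black vertices. An interior black vertex gives an interior face of the same degree. A black boundary vertex gives an exterior face of degree 2 or 3. Interior vertices of $M$ have degree 4. So $M$ is a $(4,4)$-map of perimeter $sb/2$, and no vertex of $P$ gives a face of degree 4.

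Each small square has two white corners, and each white vertex lies on at most four small squares. So there are at least $s^2F/2$ white vertices. Counting over the open cells of $P$ shows that black vertices outnumber white vertices by $\chi(P)=1$. The ratio of area to perimeter of $M$ is therefore at least $sF/b$, which tends to $\sqrt3(r+1)$.

Every white vertex has coordinates $(x,y)$ with $r+1\ge x>y\ge0$, measured from a suitable corner of a square of $P$. It can be joined to $(1,0)$ by $x-1\le r$ diagonal steps. The vertex $(1,0)$ lies on a face whose degree is not 4, so it is not interior to any flat submap. Hence every simple flat submap has radius at most $r$, and $C_{4,4}(r)\ge\sqrt3(r+1)$.

### The lower bounds for $C_{3,6}$ and $C_{6,3}$

Now let $P$ be a 3-disc whose interior vertices have degree 7 and whose boundary vertices lie on two or three triangles. Let $F$ be its area, $b$ its perimeter, and $c$ the number of boundary vertices lying on two triangles. By (1) and Euler's formula, $F=2c+b-14$.

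Add a ring containing one triangle on each boundary edge and $5-i$ further triangles at each boundary vertex lying on $i$ triangles. This sends $(b,c)$ to $(2b+c,\ b+c)$. Starting with seven triangles around a vertex gives $c/b\to(\sqrt5-1)/2$ and $F/b\to\sqrt5$.

Modify $P$ as follows. Attach a triangle to each boundary edge, and divide each original triangle into three using a new vertex. Every edge of $P$ is now a diagonal of a quadrilateral. Replace it by the other diagonal.

The resulting disc $T$ has area $3F+b$ and perimeter $2b$. Its interior vertices are the new vertices inside triangles of $P$, of degree 6, and the interior vertices of $P$, of degree 7. Every triangle of $T$ has a vertex of $P$ as a corner. Each boundary vertex of $P$ is on $\partial T$ and lies on at most four triangles.

Divide every triangle of $T$ into $m^2$ triangles, obtaining $T_m$. Then
$$\frac{A(T_m)}{L(T_m)}=\frac{m(3F+b)}{2b}\longrightarrow\mu m .$$
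Every vertex of $T_m$ is within distance $m$ of a vertex of $P$, and no vertex of $P$ is interior to a flat submap. Taking $m=r\ge1$ proves $C_{3,6}(r)\ge\mu r$.

Finally, let $M$ be the dual cell decomposition of the disc $T_m$. Its vertices are the centres of the triangles and the midpoints of the boundary edges. Its faces correspond to the vertices of $T_m$. It is a $(6,3)$-map with perimeter $L(T_m)$ and, by Euler's formula, area at least $A(T_m)/2$.

Every interior vertex of $M$ is within distance $2m-2$ of the centre of a small triangle incident to a vertex $u$ of $P$. If $u$ is interior, that centre lies on a heptagon. Otherwise it is within distance 2 of $\partial M$. Hence every simple flat submap has radius at most $2m$.

Taking $m=\lfloor r/2\rfloor\ge1$ proves $C_{6,3}(r)\ge\frac\mu2\lfloor r/2\rfloor$. For the remaining values of $r$, these two lower bounds are zero. This completes the proof of Theorem 1. ∎

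## 8. Maps without short exterior faces

The examples for $C_{4,4}$ use exterior faces of degree less than 4, as the definition in [OS] permits. If these are forbidden, there is still an asymptotically sharp statement in terms of flat squares.

**Corollary 12.** *Let $M$ be a $(4,4)$-map of perimeter $n$ in which every face has degree at least 4. If $M$ contains no $m\times m$ grid, where $m\ge2$, then*
$$\operatorname{Area}(M)\le\frac{\sqrt3}{2}\,mn .$$
*The factor $m$ cannot be replaced by any number smaller than $m-1$.*

*Proof.* Divide each face into quadrilaterals by joining its centre to the midpoints of its sides. The result is a $(4,4)$-map made of quadrilaterals, with perimeter $2n$ and area at least $4\operatorname{Area}(M)$.

A $(2m+1)\times(2m+1)$ grid in it would contain a $2m\times2m$ grid whose corners are vertices of $M$. That grid would be the subdivision of an $m\times m$ grid in $M$. So Theorem 3 with $s=2m$ gives $4\operatorname{Area}(M)\le\frac{\sqrt3}{2}\cdot2m\cdot2n$.

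The last assertion is the optimality statement of Theorem 3 with $s=m-1$. ∎
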